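\documentclass[a4paper,11pt]{article}

\usepackage[hmargin=0.9in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathfrak i}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathfrak U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\HH}{\mathcal H}
\newcommand{\proof}{\par\medskip\noindent\textit{Proof: }\ignorespaces}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Robust Stabilization of Time-Varying Perturbed Quantum Systems:\\ An Exact Criterion and the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
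\maketitle

\begin{abstract}
A continuously monitored quantum system often has to be stabilized although its initial state, its measurement gains and its environment are unknown. We determine when this is possible under quantum non-demolition measurement, for bounded time-varying Hamiltonian and dissipative perturbations that leave the target subspace invariant. A stabilizing controller exists if and only if a reachability condition holds and the range of mean signals of the target is disjoint from that of every other sector. The criterion does not depend on the size of the perturbations. When it holds, a sampled filter with one real coordinate gives almost-sure exponential convergence with arbitrarily small control amplitude, and no controller has a better worst-case exponent for the infidelity. This removes the extremality, noncancellation, rate-margin and inefficiency hypotheses from the stabilization result of Liang and Dong, and replaces their rate by the optimal one.
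\end{abstract}

\section{Introduction}

A quantum non-demolition (QND) measurement drives a system to a randomly selected eigenspace, and measurement-based feedback can turn this random selection into the preparation of a prescribed subspace~\cite{MvH}; see~\cite{review} for a recent survey. In practice the controller has to be cheap to evaluate, and it cannot rely on an exact model.

Filters that track only the sector populations were proposed in~\cite{CSR} and analyzed in~\cite{LA}. Robustness to unknown parameters and to perturbations was studied in~\cite{LAM,LOT}. For extremal eigenspaces, Franceschetti and Ticozzi~\cite{FT} replace the filter by a moving average of the record. They leave the convergence of that scheme, and non-extremal targets, for future work.

The closest result is due to Liang and Dong~\cite[Theorem~4.14]{LD}, whose model we adopt. For $d+1$ sectors and bounded measurable perturbations preserving the target, they show that a filter with $d$ coordinates gives convergence with sample exponent at most $-(S_A-S_B)$. Here $S_A$ measures the contrast of the signals and $S_B$ is a penalty for gain mismatch. Besides the QND structure and reachability, they assume that the target signal is extremal in every channel (their \textbf{A9}), that the perturbations cannot oppose the control (\textbf{A8}), that the gains satisfy two margins (\textbf{A7}, \textbf{A10}), that all sectors are mutually distinguishable (\textbf{A3}), and that no detector is perfect.

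Some of these hypotheses exclude real difficulties. If the target is not extremal, a perturbation can mix the other sectors so that their average signal equals that of the target. Without noncancellation, a Hamiltonian perturbation can undo any prescribed input outside the target. We show that a different filter overcomes both difficulties, and we identify the obstructions that no controller can overcome. The contributions are the following.
\begin{enumerate}
\item \textbf{Exact criterion:} Almost-sure convergence can be achieved robustly if and only if the conditions \textbf{A-reach} and \textbf{A-sep} below hold. If one controller handles all perturbations of some positive size, then one controller handles all bounded perturbations, with exponential convergence (Theorem~\ref{thm:criterion}).

\item \textbf{Stabilization by a scalar filter:} Under these two conditions, a filter with one coordinate gives uniform stability in probability and almost-sure exponential convergence, without knowing any bound on the perturbations. If a bound is known, it also gives uniform global exponential convergence in mean (Theorem~\ref{thm:main}). Under the hypotheses of~\cite{LD}, its exponent is at most $-S_A$, so the penalty $S_B$ disappears.

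\item \textbf{Optimal exponent:} For perturbations of size $M$, the filter attains the best worst-case infidelity exponent $-2\Lambda_M$ among all bounded causal controllers (Theorem~\ref{thm:optimal}). As $M\to\infty$, $\Lambda_M$ decreases to an explicit constant. When that constant is zero, $\Lambda_M$ has exact order $1/M$ (Theorem~\ref{thm:rate}).
\end{enumerate}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:free} analyzes the uncontrolled evolution. Section~\ref{sec:filter} constructs the filter and proves stabilization. Section~\ref{sec:converse} proves the converse statements. Section~\ref{sec:example} treats a three-level system, and Section~\ref{sec:end} concludes.

\textbf{Notation.}
We write $\ii$ for the imaginary unit, $\mathbf I$ for the identity, $X^*$ for the adjoint and $\|X\|$ for the Hilbert--Schmidt norm. We set $[m]=\{1,\dots,m\}$, $x_+=\max\{x,0\}$, and $z\cdot z'=\sum_kz_kz'_k$, also for complex vectors. Relative to $\HH=\HH_0\oplus\HH_R$, operators have blocks $X=\left[\begin{smallmatrix}X_S&X_P\\X_Q&X_R\end{smallmatrix}\right]$, and $\Pi_R$ projects onto $\HH_R=\HH_0^\perp$. The letters $c,C$ without indices denote positive constants that may change from line to line.

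\section{Stochastic dynamical model}\label{sec:model}

Let $\HH=\HH_0\oplus\dots\oplus\HH_d$, $d\ge1$, be an orthogonal decomposition of an $N$-dimensional Hilbert space into nonzero sectors, with projections $\Pi_j$. The target is $\HH_0$. The density operator $\rho(t)$ and the record $Y(t)\in\mathbb R^m$ obey
\begin{align}
d\rho&=\mathcal L^u_t(\rho)dt+\textstyle\sum_k\sqrt{\theta_k(t)}\big(L_k\rho+\rho L_k^*-\Tr((L_k+L_k^*)\rho)\rho\big)dW_k,\label{eq:sme}\\
dY_k&=\sqrt{\theta_k(t)}\Tr((L_k+L_k^*)\rho)dt+dW_k,\nonumber
\end{align}
where $W$ is a Wiener process, $\mathcal D_L(\rho)=L\rho L^*-\frac12(L^*L\rho+\rho L^*L)$, and
\[
\mathcal L^u_t(\rho)=-\ii[K(t)+u_tH_1,\rho]+\textstyle\sum_k\gamma_k(t)\mathcal D_{L_k}(\rho)+\sum_r\mathcal D_{C_r(t)}(\rho).
\]
The operators $H_1=H_1^*$ and $L_k$ are fixed. The Hermitian operator $K(t)$ is the sum of the free Hamiltonian and its perturbation, and there are finitely many noise operators $C_r(t)$. The gains are $\theta_k=\eta_k\gamma_k$, with $\eta_k(t)\in[\underline\eta_k,\bar\eta_k]\subset(0,1]$ and $\gamma_k(t)\in[\underline\gamma_k,\bar\gamma_k]\subset(0,\infty)$. Set $\underline\theta_k=\underline\eta_k\underline\gamma_k$ and $\bar\theta_k=\bar\eta_k\bar\gamma_k$. As in~\cite{LD}, the QND structure and target invariance are assumed throughout:
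\begin{description}
\item[\textbf{A1:}] $L_k=\sum_{j=0}^dl_{k,j}\Pi_j$ with $l_{k,j}\in\mathbb C$.
\item[\textbf{A2:}] $K_P(t)=0$, $C_{r,Q}(t)=0$ for all $r$, and $\sum_rC_{r,S}(t)^*C_{r,P}(t)=0$, for almost every $t$.
\end{description}
For $M>0$, let $\U_M$ be the set of all deterministic measurable paths $\fa=(K,(C_r)_r,\gamma,\eta)$ of this kind with $\|K(t)\|+\sum_r\|C_r(t)\|^2\le M$ almost everywhere. Let $\U=\bigcup_M\U_M$. Each $\U_M$ is closed under time shifts, and every uncertainty class of~\cite{LD} is contained in some $\U_M$.

Write $p_j(t)=\Tr(\Pi_j\rho(t))$. We measure the error by the infidelity $1-p_0$. The distance $\mathbf d_0(\rho)=\|\rho-\Pi_0\rho\Pi_0\|$ used in~\cite{LD} satisfies $\mathbf d_0^2\le2(1-p_0)$.

\textbf{Problem setting:} A \emph{controller} is a bounded, real, progressively measurable functional $u$ of the record. The same functional is used for every path and every initial state. It \emph{stabilizes} a class of paths if $p_0(t)\to1$ almost surely for every path in the class and every $\rho(0)$. It does so \emph{exponentially} if, in addition, $\limsup_{t\to\infty}t^{-1}\log(1-p_0(t))<0$ almost surely, with $\log0=-\infty$.

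Put $\ell_{k,j}=\Re\{l_{k,j}\}$. The mean signal of sector $j$ is $h_j(t)=(2\sqrt{\theta_k(t)}\,\ell_{k,j})_{k\in[m]}$, and $Y$ has drift $h=\sum_jp_jh_j$. The possible values of $h_j$ form the compact box
\[
\mathsf B_j=\textstyle\prod_{k=1}^m\big\{2\sqrt\theta\,\ell_{k,j}\ \big|\ \theta\in[\underline\theta_k,\bar\theta_k]\big\}.
\]
The two conditions of the criterion are:
\begin{description}
\item[\textbf{A-reach:}] No proper subspace of $\HH$ contains $\HH_0$ and is invariant under $H_1$ and all $L_k^*$.
\item[\textbf{A-sep:}] $\mathsf B_0\cap\mathsf B_j=\varnothing$ for every $j\in[d]$.
\end{description}
When the sectors are mutually distinguishable, \textbf{A-reach} is condition \textbf{A6} of~\cite{LD}, by Proposition~4.2 there. For exactly known gains, \textbf{A-sep} says only that $h_j\ne h_0$.

We use the linear form of~\eqref{eq:sme}; see~\cite{BG}. Let $\Q$ be Wiener measure on the space of records, with its natural filtration $(\mathcal F_t)$, and solve
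\begin{equation}\label{eq:linear}
d\sigma=\mathcal L^u_t(\sigma)dt+\textstyle\sum_k\sqrt{\theta_k}(L_k\sigma+\sigma L_k^*)dY_k,\qquad\sigma(0)=\rho(0).
\end{equation}
The closed-loop law $\PP$ has density $\Tr\sigma(t)$ with respect to $\Q$ on $\mathcal F_t$, and $\rho=\sigma/\Tr\sigma$. This defines the closed loop for every controller. The propagators of~\eqref{eq:linear} are positive maps. Let $\Psi_{t,s}$ be the invertible propagator of
\begin{equation}\label{eq:psi}
d\psi=(G(t)-\ii u_tH_1)\psi\,dt+\textstyle\sum_k\sqrt{\theta_k}L_k\psi\,dY_k,
\end{equation}
where $G=-\ii K-\frac12\sum_k\gamma_kL_k^*L_k-\frac12\sum_rC_r^*C_r$. It\^o's formula gives
\begin{equation}\label{eq:duhamel}
\sigma(t)=\Psi_{t,T}\sigma(T)\Psi_{t,T}^*+\int_T^t\Psi_{t,s}\Big(\sum_k(\gamma_k-\theta_k)L_k\sigma L_k^*+\sum_rC_r\sigma C_r^*\Big)(s)\Psi_{t,s}^*\,ds,
\end{equation}
and all terms on the right are positive semidefinite.

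Finally, let $\PP^j$ be the law under which $Y-\int_0^\cdot h_j\,ds$ is a Wiener process. Its expectation is $\E^j$, and its density with respect to $\Q$ on $\mathcal F_t$ is $Z^j_t$. The likelihood ratio
\[
D_t=\Tr\sigma(t)/Z^0_t=\exp\Big(\int_0^t(h-h_0)\cdot dW+\frac12\int_0^t|h-h_0|^2ds\Big)
\]
has a finite limit $\PP^0$-almost surely. With $D_\infty=\limsup_nD_n$, the Lebesgue decomposition~\cite[Section~4.3]{Durrett} reads $\PP(A)=\E^0[D_\infty1_A]+\PP(A\cap\{D_\infty=\infty\})$. In particular,
\begin{equation}\label{eq:ac}
\PP(A)\ge\E^0[D_\infty1_A],\qquad\text{and}\qquad \PP\ll\PP^0\ \text{ if }\int_0^\infty|h-h_0|^2dt<\infty\ \ \PP\text{-a.s.}
\end{equation}

\section{Stochastic evolution without control}\label{sec:free}

In this section $u=0$. By \textbf{A1} and \textbf{A2}, the block $\sigma_R$ obeys a closed linear equation, and
\begin{align}
\frac{d}{dt}\frac{\Tr\sigma_S}{Z^0_t}&=\frac1{Z^0_t}\sum_r\Tr(C_{r,P}\sigma_RC_{r,P}^*)\ge0,\label{eq:mono}\\
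dp_0&=\textstyle\sum_r\Tr(C_{r,P}\rho_RC_{r,P}^*)dt+p_0(h_0-h)\cdot dW.\label{eq:p0}
\end{align}
For a general controller these identities hold pathwise on any interval where $u$ vanishes. Our first lemma splits the record into a target part and a non-target part.

\begin{lemma}\label{lem:split}
Write $\rho_R(0)=(1-p_0(0))\rho'$, where $\rho'$ is a state supported on $\HH_R$, and let $\E_{\rho'}$ refer to the initial state $\rho'$. If $0\le g_0\le g_1$ are bounded and $\mathcal F_\delta$-measurable, then
\[
\E\big[p_0(\delta)g_0+(1-p_0(\delta))g_1\big]\le p_0(0)\,\E^0[g_0]+(1-p_0(0))\,\E_{\rho'}[g_1].
\]
\end{lemma}
\proof
Let $\sigma'$ start from $\rho'$. By~\eqref{eq:mono}, $\Tr\sigma=p_0(0)Z^0+(1-p_0(0))\Tr\sigma'$ and $\Tr\sigma_S\ge p_0(0)Z^0$. Insert these relations into the left side, which equals $\E_\Q[g_1\Tr\sigma(\delta)-(g_1-g_0)\Tr\sigma_S(\delta)]$.
\qed

The next lemma shows that a short window of the record reveals the distribution of the sector signal, and not only its mean. It uses the standard generating functional of the record~\cite{BG,Tilloy}. Put $\bar h_j=\delta^{-1}\int_0^\delta h_j\,dt\in\mathsf B_j$.

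\begin{lemma}\label{lem:window}
Uniformly in $M$, $\fa\in\U_M$, $\rho(0)$, $0<\delta\le1/(1+M)$, and $z$ in a bounded subset of $\mathbb C^m$,
\[
\E\Big[p_j(\delta)\exp\Big(\frac{z\cdot Y(\delta)}\delta-\frac{z\cdot z}{2\delta}\Big)\Big]=p_j(0)e^{z\cdot\bar h_j}+O\big((1+M)\delta\big).
\]
\end{lemma}
\proof
The left side is $\Tr(\Pi_jX(\delta))$, where $X(t)=\E_\Q[\sigma(t)\exp(z\cdot Y(t)/\delta-t\,z\cdot z/(2\delta^2))]$. By It\^o's formula,
\[
\dot X=\mathcal L^0_t(X)+\delta^{-1}\textstyle\sum_kz_k\sqrt{\theta_k}(L_kX+XL_k^*).
\]
The norms of the two generators have integrals $O((1+M)\delta)$ and $O(1)$ over $[0,\delta]$. By Gronwall's inequality, deleting the first changes $X(\delta)$ by $O((1+M)\delta)$. The second alone multiplies $\Pi_jX\Pi_j$ by $e^{z\cdot\bar h_j}$.
\qed

We now define the rate of collapse onto the target, using a change of measure as in~\cite{BP,BPT}. Let $\Phi_{t,s}$ be the propagator of $\sigma_R/Z^0$. The quantity $|\Phi|:=\Tr\Phi(\Pi_R)$ is submultiplicative on positive maps and comparable to their norm. Since $\Phi_{s,0}(\Pi_R)$ is positive definite on $\HH_R$ by~\eqref{eq:duhamel},
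\[
\Lambda(\fa):=-\frac12\limsup_{t\to\infty}\frac1t\log|\Phi_{t,s}|
\]
does not depend on $s$. By Kolmogorov's zero--one law it is $\PP^0$-almost surely constant, and $\Lambda(\fa)$ denotes this constant. Define
\[
\Lambda_M:=\inf_{\fa\in\U_M}\Lambda(\fa),\qquad
S_*:=\min_{w_j\ge0,\ \sum_jw_j=1}\ \sum_{k=1}^m\underline\theta_k\Big(\sum_{j=1}^dw_j(\ell_{k,j}-\ell_{k,0})\Big)^2 .
\]
Under the extremality hypothesis of~\cite{LD}, $S_*$ equals the constant $S_A$ defined there.

\begin{theorem}\label{thm:rate}
Suppose that $(\ell_{k,j})_k\ne(\ell_{k,0})_k$ for every $j\in[d]$, as is the case under \textbf{A-sep}.
\begin{enumerate}[(i)]
\item There are $c,C>0$ such that $\max\{S_*,\,c/(1+M)\}\le\Lambda_M\le S_*+C/M$ for all $M>0$.
\item If $K$ and all $C_r$ commute with every $\Pi_j$, then $\Lambda(\fa)=\min_{j\in[d]}\liminf_{t\to\infty}\frac1{4t}\int_0^t|h_j-h_0|^2ds$.
\item $\Lambda_M$ is also the infimum of $\Lambda(\fa)$ over the periodic paths in $\U_M$.
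\end{enumerate}
\end{theorem}
\proof
Work under $\PP^0$ and put $B=Y-\int_0^\cdot h_0\,ds$. Let $\varrho=\Phi_{t,0}(\Pi_R)/|\Phi_{t,0}|$ and $b=\sum_{j\ge1}\Tr(\Pi_j\varrho)(h_j-h_0)$. It\^o's formula gives
\begin{equation}\label{eq:log}
d\log|\Phi_{t,0}|=b\cdot dB-\Big(\frac12|b|^2+\sum_r\Tr(C_{r,P}\varrho C_{r,P}^*)\Big)dt.
\end{equation}
The coefficients are bounded. Hence the martingale part is $o(t)$, and $\Lambda(\fa)$ can be computed along any arithmetic progression of times.

(i) Since $|b|^2\ge4S_*$, we have $\Lambda(\fa)\ge S_*$.

For the second lower bound, let $\rho(0)$ be supported on $\HH_R$. Put $\xi=\Tr\Phi_{\delta,0}(\rho(0))$ and $\Theta=|B(\delta)|^2/\delta-m$, so that $\E^0\Theta=0$. Sum Lemma~\ref{lem:window} over $j\ge1$, multiply by $e^{-z\cdot\bar h_0}$, and apply $\sum_k\partial^2_{z_k}$ at $z=0$. Cauchy's estimate controls the error, so
\[
\delta^{-1}\E^0[(\xi-1)\Theta]=\textstyle\sum_{j\ge1}p_j(0)|\bar h_j-\bar h_0|^2+O((1+M)\delta).
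\]
The sum is at least $4\min_j\sum_k\underline\theta_k(\ell_{k,j}-\ell_{k,0})^2>0$. Take $\delta$ to be a small constant multiple of $1/(1+M)$. Since $\xi\le D_\delta$, we have $\E^0\xi\le1$ and $\E^0\xi^2\le C$. Therefore
\[
c\delta^2\le\E^0\big[(\sqrt\xi-1)^2\big]\,\E^0\big[(\sqrt\xi+1)^2\Theta^2\big]\le C\big(1-\E^0\sqrt\xi\big).
\]
Thus $\E^0\log\xi\le2(\E^0\sqrt\xi-1)\le-c\delta^2$. This bounds the conditional mean of every increment of $\log|\Phi_{n\delta,0}|$. The martingale strong law gives $\Lambda(\fa)\ge c\delta$.

For the upper bound, let $w$ attain $S_*$ and choose a unit vector $\psi\in\HH_R$ with $\|\Pi_j\psi\|^2=w_j$. Let $(e_a)$ be an orthonormal basis of $\HH_R$. Take $\theta=\underline\theta$, $K=0$ and $C_a=\sqrt\kappa\,\psi e_a^*$, with $\kappa=M/\dim\HH_R$. Then $X=\varrho-\psi\psi^*$ satisfies
\[
dX=(-\kappa X+O(1))dt+O(1)dB,
\]
with bounds independent of $\kappa$. Integrate this equation and the equation for $\|X\|^2$. The time averages of both $X$ and $\|X\|^2$ are asymptotically $O(1/\kappa)$. As $b$ is linear in $\varrho$, the time average of $|b|^2$ is asymptotically at most $4S_*+C/\kappa$. Now apply~\eqref{eq:log}.

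(ii) In this case $\Tr(\Pi_j\Phi_{t,0}(\Pi_R))=(\dim\HH_j)\exp\big(\int_0^t(h_j-h_0)\cdot dB-\frac12\int_0^t|h_j-h_0|^2ds\big)$.

(iii) Let $m_T=\sup_{\U_M}\E^0\log|\Phi_{T,0}|$. Submultiplicativity and the strong law give $-2\Lambda_M\le m_T/T$. Choose a path on $[0,T]$ with $\E^0\log|\Phi_{T,0}|\ge m_T-1$. On $[T,T+1]$, use constant gains, $K=0$, and the operators $C_{ab}=c\,e_ae_b^*$ with $c$ small enough for the bound $M$. Extend periodically and call the result $\fa_T$.

On $[T,T+1]$ the propagator $\Psi$ is an explicit diagonal exponential, and $\sum_{a,b}C_{ab}XC_{ab}^*=c^2\Tr(X)\Pi_R$ for $X$ on $\HH_R$. Hence~\eqref{eq:duhamel} gives, for $X\ge0$,
\[
\Phi_{T+1,T}(X)\ge e^{-\zeta}\Tr(X)\Pi_R,\qquad \zeta=C\Big(1+\max_{T\le t\le T+1}|Y(t)-Y(T)|\Big).
\]
Thus $\Phi_{T+1,0}(\Pi_R)\ge e^{-\zeta}|\Phi_{T,0}|\Pi_R$. Iterating over the periods gives $-2\Lambda(\fa_T)\ge(m_T-C)/(T+1)$, with $C$ independent of $T$. Let $T\to\infty$.
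\qed

\section{Stabilization by a scalar filter}\label{sec:filter}

In this section we assume \textbf{A-reach} and \textbf{A-sep}.

\subsection{Motivation and construction}

The controller has only one decision to make: whether to leave the system alone. We base it on a cumulative sum of evidence for the target, reflected at zero as in Page's test~\cite{Page}. Switching between an exciting input and a quiet phase goes back to~\cite{MvH}, and random excitation is used in~\cite{CSR}. Here the evidence is a nonlinear function of short increments of the record, which defeats mixing of the sectors. The excitation is drawn from the record itself, so a deterministic perturbation cannot cancel it.

By \textbf{A-sep} and the Stone--Weierstrass theorem, there is a real trigonometric polynomial $f(y)=\sum_\omega a_\omega e^{\ii\omega\cdot y}$ on $\mathbb R^m$ with
\[
f\ge2\ \text{ on }\mathsf B_0,\qquad f\le-3\ \text{ on }\mathsf B_1\cup\dots\cup\mathsf B_d.
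\]
For $0<\delta\le1$, define the score $F_\delta$ by
\[
\mu_\delta=\min\Big\{\delta,\Big(\sum_\omega|a_\omega|e^{|\omega|^2/(2\delta)}\Big)^{-1}\Big\},\qquad
F_\delta(y)=\mu_\delta^2\sum_\omega a_\omega\exp\Big(\frac{\ii\omega\cdot y}\delta+\frac{|\omega|^2}{2\delta}\Big).
\]
It is real, $|F_\delta|\le\mu_\delta\le\delta$, and $\mu_\delta$ is nondecreasing in $\delta$.

Fix any amplitude $\bar u>0$ and a nonincreasing sampling rule $\delta:[0,\infty)\to(0,1]$. Put $\phi(y)=\min\{y_+,1\}$. Starting from $t_0=0$ and any $x_0\ge0$, the filter operates as follows.
\begin{itemize}
\item \emph{Probing.} If $x_n=0$, set $t_{n+1}=t_n+1$, apply $u_t=\bar u\,\phi(Y_1(t)-Y_1(t_n))$ on $[t_n,t_{n+1})$, and set $x_{n+1}=1$.
\item \emph{Listening.} If $x_n>0$, set $t_{n+1}=t_n+\delta(x_n)$, apply $u_t=0$ on $[t_n,t_{n+1})$, and set
\[
x_{n+1}=\big(x_n+F_{\delta(x_n)}(Y(t_{n+1})-Y(t_n))\big)_+ .
\]
\end{itemize}
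Write $x(t)=x_n$ on $[t_n,t_{n+1})$. Within an interval the controller needs a timer and the running increment of the record. Only the scalar $x_n$ is carried to the next interval. Since $x_n\le x_0+t_n$, the interval lengths are bounded below on bounded time sets, so $t_n\to\infty$.

\subsection{Exit from incorrect estimates}

\begin{lemma}\label{lem:score}
Let $u=0$ on $[0,\delta]$, and write $F=F_\delta(Y(\delta))$ and $\mu=\mu_\delta$.
\begin{enumerate}[(i)]
\item $\E^0e^{-F}\le1-\mu^2$.
\item $\PP(F\le-\mu^2)\ge c\mu^2$, with $c$ independent of $\fa$, $\rho(0)$ and $\delta$.
\item For each $M$ there is $\delta_M\in(0,1]$ such that $\E e^{\alpha F}\le1-\alpha\mu^2$ whenever $\delta\le\delta_M$, $\alpha\in[0,1]$, $\fa\in\U_M$ and $p_0(0)=0$.
\end{enumerate}
\end{lemma}
\proof
A Gaussian integral gives $\E^jF=\mu^2f(\bar h_j)$. Since $e^y\le1+y+y^2$ for $|y|\le1$, part (i) follows from $\E^0F\ge2\mu^2$ and $|F|\le\mu$.

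Let $A=\{F\le-\mu^2\}$. From $F\ge-\mu1_A-\mu^2$ and $\E^1F\le-3\mu^2$ we get $\PP^1(A)\ge2\mu$. The drifts of $Y$ under $\PP$ and $\PP^1$ are bounded, so Girsanov's theorem and the Cauchy--Schwarz inequality give $\PP^1(A)^2\le C\PP(A)$. This proves (ii).

For (iii), Lemma~\ref{lem:window} with $z=\ii\omega$ gives $\E F=\mu^2\big[\sum_{j\ge1}p_j(0)f(\bar h_j)+O((1+M)\delta)\big]$. This is at most $-2\mu^2$ for small $\delta$. Then $\E e^{\alpha F}\le1-2\alpha\mu^2+\alpha^2\mu^2\le1-\alpha\mu^2$.
\qed

\subsection{Target access without noncancellation}

Like the kernel propagation argument of~\cite{LD}, the next proof enlarges a subspace of unpopulated directions. The new step compares the two plateaus of $\phi$, which eliminates the unknown drift.

\begin{lemma}\label{lem:probe}
Let $u_t=\bar u\,\phi(Y_1(t))$ on $[0,1]$. For each $M$ there is $\pi_M>0$ such that $\E[p_0(1)]\ge\pi_M$ for all $\fa\in\U_M$ and all $\rho(0)$.
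\end{lemma}
\proof
The quantity $\E[p_0(1)]=\E_\Q\Tr\sigma_S(1)$ is linear in $\rho(0)$. If the lemma fails, it therefore tends to zero along a sequence, indexed by $\nu$, of paths in $\U_M$ and pure states $\psi(0)\psi(0)^*$. We suppress the index $\nu$. Let $\psi$ solve~\eqref{eq:psi}. Then $\sigma\ge\psi\psi^*$ by~\eqref{eq:duhamel}, and each $\Q$-moment of $\psi(t)$ is bounded uniformly in $\nu$ and $t\le1$.

Let $\mathcal W$ be the subspace of vectors $w$ such that $w^*\psi(t)\to0$ in $\Q$-probability as $\nu\to\infty$, for every $t\in[0,1)$. By the moment bounds the convergence then holds in $L^2(\Q)$. Since $\|\psi(0)\|=1$, we have $\mathcal W\ne\HH$. We will contradict \textbf{A-reach}. Fix $t<1$, and let $\tau>0$ satisfy $t+2\tau<1$.

\emph{Step 1: $L_k^*\mathcal W\subseteq\mathcal W$.} Uniformly in $\nu$, we have in $L^2(\Q)$
\[
w^*(\psi(t+\tau)-\psi(t))=\sum_kw^*L_k\psi(t)\int_t^{t+\tau}\sqrt{\theta_k}\,dY_k+O(\tau).
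\]
For $w\in\mathcal W$, this gives $\limsup_\nu\sum_k\underline\theta_k\E_\Q|w^*L_k\psi(t)|^2\le C\tau$. Let $\tau\to0$.

\emph{Step 2: shifting the record.} Fix a real $a\ne0$. Let $\Q'$ be the law under which $Y_1$ has the constant drift $\beta=a/\int_t^{t+\tau}\sqrt{\theta_1}\,ds$ on $[t,t+\tau]$ and no drift elsewhere. It agrees with $\Q$ on $\mathcal F_t$. For fixed $a$ and $\tau$, its density is bounded in $L^2(\Q)$ uniformly in $\nu$. Hence convergence to zero in $\Q$-probability implies the same in $\Q'$-probability.

Under $\Q'$, the process $\exp\big(-\beta L_1\int_t^{s\wedge(t+\tau)}\sqrt{\theta_1}\big)\psi(s)$ solves a linear It\^o equation whose coefficients are bounded independently of $\nu$ and $\tau$. Consequently, with $C$ depending on $a$,
\begin{equation}\label{eq:kick}
\E_{\Q'}\|\psi(s)-e^{aL_1}\psi(t)\|^2\le C\tau,\qquad t+\tau\le s\le t+2\tau.
\end{equation}
The total shift of $Y_1$ has the sign of $a$ and size at least $|a|\bar\theta_1^{-1/2}$. Thus the event
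\[
A=\{u_s=\bar u1_{\{a>0\}}\text{ for all }s\in[t+\tau,1]\}
\]
satisfies $\Q'(A^c)\le\epsilon(a):=\Q\big(\max_{[0,1]}|Y_1|\ge|a|\bar\theta_1^{-1/2}-1\big)$. The bound $\epsilon(a)$ decreases to zero as $|a|\to\infty$.

\emph{Step 3: $\HH_0\subseteq\mathcal W$.} Take $a<0$. On $A$, \eqref{eq:mono} gives
\[
\|\Pi_0\psi(t+\tau)\|^2\le\Tr\sigma_S(1)\,Z^0_{t+\tau}/Z^0_1 .
\]
The right side tends to zero in probability. By~\eqref{eq:kick}, $\Pi_0\psi(t+\tau)$ differs from $e^{al_{1,0}}\Pi_0\psi(t)$ by $O(\sqrt\tau)$ in $L^2(\Q')$. Also, $\psi(t)$ has the same law under $\Q$ and $\Q'$. Letting $\nu\to\infty$ and then $\tau\to0$, we find $\limsup_\nu\Q(\|\Pi_0\psi(t)\|>r)\le\epsilon(a)$ for every $r>0$. Let $a\to-\infty$.

\emph{Step 4: $H_1\mathcal W\subseteq\mathcal W$.} Let $w\in\mathcal W$, and integrate the equation for $w^*\psi$ over $[t+\tau,t+2\tau]$. The boundary terms tend to zero in $L^2(\Q)$. By Step 1 and dominated convergence, so do the stochastic integrals. Hence
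\[
I:=\frac1\tau\int_{t+\tau}^{t+2\tau}w^*(G(s)-\ii u_sH_1)\psi(s)\,ds\longrightarrow0\quad\text{in probability as }\nu\to\infty.
\]
Let $\bar G$ be the average of $G$ over this interval. It is deterministic and does not depend on $a$. By~\eqref{eq:kick}, on $A$ the variable $I$ differs by $O(\sqrt\tau)$ in $L^2(\Q')$ from the $\mathcal F_t$-measurable variable
\[
X_a=w^*\big(\bar G-\ii\bar u1_{\{a>0\}}H_1\big)e^{aL_1}\psi(t).
\]
Therefore $\limsup_{\tau\to0}\limsup_\nu\Q(|X_a|>r)\le\epsilon(a)$ for every $r>0$.

Now fix $a>0$. By the Cayley--Hamilton theorem, $\mathbf I$ is a linear combination of the operators $e^{jaL_1}$, $j\in[N]$, and also of the operators $e^{-jaL_1}$, $j\in[N]$. Thus $w^*(\bar G-\ii\bar uH_1)\psi(t)$ is a combination of the $X_{ja}$, and $w^*\bar G\psi(t)$ is a combination of the $X_{-ja}$. The coefficients do not depend on $\nu$ or $\tau$. Subtracting, we obtain
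\[
\limsup_\nu\Q(|w^*H_1\psi(t)|>r)\le2N\epsilon(a)\qquad\text{for every }r>0.
\]
Letting $a\to\infty$ shows that $H_1w\in\mathcal W$. Steps 1, 3 and 4 contradict \textbf{A-reach}.
\qed

\subsection{Exponential stability}

The joint error of the system and the filter is $\Delta(t)=1-p_0(t)+e^{-x(t)}$.

\begin{theorem}\label{thm:main}
Assume \textbf{A-reach} and \textbf{A-sep}. Let $\bar u>0$, $x_0\ge0$ and $\rho(0)$ be arbitrary.
\begin{enumerate}[(i)]
\item Take $\delta(x)=1/(1+x)$. For every $\fa\in\U$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:stable}
\PP\Big(\sup_{t\ge0}\Delta(t)\ge\varepsilon\Big)\le\frac{4\Delta(0)}\varepsilon .
\end{equation}
Almost surely, the control vanishes after a finite time, $\Delta(t)\to0$, and
\begin{equation}\label{eq:exponent}
\limsup_{t\to\infty}\frac1t\log(1-p_0(t))\le-2\Lambda(\fa)<0 .
\end{equation}
In particular, $\mathbf d_0(\rho(t))$ has sample exponent at most $-\Lambda(\fa)\le-S_*$.
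\item Take $\delta(x)\equiv\delta_M$. The same conclusions hold for every $\fa\in\U_M$. Moreover,
\[
\E[\Delta(t)]\le Ce^{x_0-ct},\qquad t\ge0,
\]
with $c,C>0$ independent of $\fa\in\U_M$, $\rho(0)$ and $x_0$.
\end{enumerate}
\end{theorem}
\proof
Let $\fa\in\U_M$. For either sampling rule there is $x_*\ge1$ with $\delta(x)\le\delta_M$ for $x\ge x_*$. Write $\E_n$ for conditional expectation given $\mathcal F_{t_n}$. By the strong Markov property of $Y$ under $\Q$, the preceding lemmas apply under $\E_n$, with initial state $\rho(t_n)$ and the shifted path.

\emph{Step 1: Lyapunov functions.} For $\alpha\in[0,1]$, set $V^\alpha_n=1$ if $x_n=0$, and otherwise
\[
V_n^\alpha=p_0(t_n)e^{-x_n}+(1-p_0(t_n))e^{\alpha(x_n+1)}.
\]
In a probing interval, Lemma~\ref{lem:probe} gives
\begin{equation}\label{eq:Vprobe}
\E_nV^\alpha_{n+1}=e^{2\alpha}-(e^{2\alpha}-e^{-1})\E_n[p_0(t_{n+1})]\le(e^{2\alpha}-\pi_M/2)V_n^\alpha .
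\end{equation}
In a listening interval with score $F$, put $g_0=e^{-x_{n+1}}$ and $g_1=e^{\alpha(x_n+F+1)}$. Then $g_0\le1\le g_1$ and $g_0\le e^{-x_n-F}$. We also have $V^\alpha_{n+1}\le p_0(t_{n+1})g_0+(1-p_0(t_{n+1}))g_1$, including when $x_{n+1}=0$. Lemmas~\ref{lem:split} and~\ref{lem:score} give
\begin{equation}\label{eq:Vlisten}
\E_nV^\alpha_{n+1}\le\big(1-\alpha\mu_{\delta(x_n)}^2\big)V_n^\alpha\qquad\text{if }\alpha=0\text{ or }\delta(x_n)\le\delta_M.
\end{equation}

\emph{Step 2: stability.} The process $V^0_n\le1$ is thus a supermartingale. It dominates both $e^{-x_n}$ and $1-p_0(t_n)$, and $V^0_0\le\Delta(0)$. By Doob's inequality, the event $\{\sup_ne^{-x_n}\ge\varepsilon/2\}$ has probability at most $2\Delta(0)/\varepsilon$. Outside this event no probing occurs. By~\eqref{eq:p0}, $1-p_0$ stopped at the first probing time is a supermartingale. A second use of Doob's inequality proves~\eqref{eq:stable}.

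\emph{Step 3: convergence.} Summing~\eqref{eq:Vprobe} and~\eqref{eq:Vlisten} with $\alpha=0$ shows that the expected number of probing intervals is at most $2/\pi_M$. So there are almost surely finitely many.

Suppose that $x_n\le R$, and put $\mu=\mu_{\delta(R)}$. By Lemma~\ref{lem:score}(ii), the filter reaches zero within $\lceil R/\mu^2\rceil$ steps with conditional probability bounded below in terms of $R$. By L\'evy's zero--one law, infinitely many visits to $[0,R]$ would force infinitely many probing intervals. Hence $x_n\to\infty$ almost surely.

Apply Lemma~\ref{lem:split} with $g_0=0$ and $g_1=e^{x_{n+1}}$, together with Lemma~\ref{lem:score}(iii). The process $(1-p_0(t_n))e^{x_n}$, started at any index and stopped when $x_n<x_*$, is a nonnegative supermartingale. It is therefore almost surely bounded. Since $x_n\to\infty$, we get $p_0(t_n)\to1$.

\emph{Step 4: the exponent.} For an integer $T$, let $\tau_T$ be the first time $t\ge T$ that lies in a probing interval. Almost surely $\tau_T=\infty$ for all large $T$. On $[T,\tau_T]$, the process $p_0$ is a bounded submartingale, so it converges and has finite quadratic variation. Hence $p_0(t)\to1$, and~\eqref{eq:p0} gives $\int_0^\infty|h-h_0|^2dt<\infty$. By~\eqref{eq:ac}, $\PP\ll\PP^0$. On $\{\tau_T=\infty,\ p_0(T)>0\}$, \eqref{eq:mono} gives
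\[
1-p_0(t)\le\frac{\Tr\sigma_R(t)}{\Tr\sigma_S(t)}\le\frac{|\Phi_{t,T}|}{p_0(T)},\qquad t\ge T.
\]
The right side has exponent $-2\Lambda(\fa)$ almost surely under $\PP^0$, and hence under $\PP$. With Theorem~\ref{thm:rate}(i), this proves~\eqref{eq:exponent}.

\emph{Step 5: convergence in mean.} Let $\delta\equiv\delta_M$, and choose $\alpha>0$ with $e^{2\alpha}<1+\pi_M/2$. Then~\eqref{eq:Vprobe} and~\eqref{eq:Vlisten} give $\E V^0_n\le\E V_n^\alpha\le e^{x_0+1-cn}$.

Let $n(t)$ be the index with $t_n\le t<t_{n+1}$. It is a bounded stopping time for $(\mathcal F_{t_n})$, because $t_{n+1}$ is $\mathcal F_{t_n}$-measurable, and $n(t)\ge\lfloor t\rfloor$. On $\{n(t)=n\}$ we have $\E_n\Delta(t)\le2V^0_n$. This follows from~\eqref{eq:p0} in a listening interval and from $V_n^0=1$ in a probing interval. Optional stopping gives $\E\Delta(t)\le2\E V^0_{\lfloor t\rfloor}$.
\qed

\section{Necessity and optimality}\label{sec:converse}

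\subsection{A stabilizing control must die out}

An arbitrary controller may oscillate rapidly, so we measure it through the smoothed input
\[
v(t)=\int_0^te^{s-t}u_s\,ds,\qquad\dot v=u-v.
\]
Conjugation by $e^{\ii vH_1}$ replaces $u$ by $v$ in~\eqref{eq:linear} and~\eqref{eq:psi}, and changes every other coefficient by $O(|v|)$. In this \emph{rotating frame}, the controlled equations are $O(|v|)$ perturbations of the uncontrolled ones. Let $\mathcal E$ be the event that $\limsup_{t\to\infty}t^{-1}\log|v(t)|<0$.

\begin{lemma}\label{lem:die}
Let $M>0$ and $H_{1,Q}\ne0$. Fix admissible functions $\gamma,\eta$, which determine $\PP^0$. If a controller stabilizes $\U_M$, then $\PP^0(v\in L^2(0,\infty))>0$. If it does so exponentially, then $\PP^0(\mathcal E)>0$.
\end{lemma}
\proof
Let $n_0=\dim\HH_0$ and $\rho_*=\Pi_0/n_0$. Take $K=0$ and $C_{ab}=\sqrt{\kappa/n_0}\,e_ae_b^*$, where $(e_a)$ is an orthonormal basis of $\HH_0$ and $\kappa=M/n_0$. This path lies in $\U_M$. Its perturbation term is $\kappa\big(p_0\rho_*-\frac12(\Pi_0\rho+\rho\Pi_0)\big)$.

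Put $y=\rho_Q$, so that $\|y\|^2\le1-p_0\to0$. Since each $L_k$ is scalar on $\HH_0$, the matrix $\varrho=\rho_S/p_0$ has no martingale part. For large $t$ it satisfies
\[
\dot\varrho=-\ii u[H_{1,S},\varrho]+\kappa(\rho_*-\varrho)+O(\|y\|).
\]
Differentiating $\|\varrho-\rho_*\|^2$ shows that $\rho(t)\to\rho_*$ almost surely.

\emph{Step 1: a function that the control cannot change.} Let $\Upsilon(\rho)$ be the sum of the $N-n_0$ smallest eigenvalues of $\rho$. It is unitarily invariant, and smooth on the Hermitian matrices of trace one near $\rho_*$. The function $1-p_0-\Upsilon$ vanishes at $y=0$. It is even in $y$, as conjugation by $\Pi_0-\Pi_R$ shows. Hence
\[
\Upsilon=1-p_0-q_\rho(y),
\]
where $q_\rho$ is a real quadratic form depending smoothly on $\rho$. Second-order eigenvalue perturbation gives $q_{\rho_*}(y)=n_0\|y\|^2$.

Let $\mathscr L^0_t$ be the generator of~\eqref{eq:sme} with $u=0$. By unitary invariance, the closed-loop drift of $\Upsilon$ is $\mathscr L^0_t\Upsilon$. For $u=0$, the drift and diffusion coefficients of $y_j=\Pi_j\rho\Pi_0$ are scalar multiples of $y_j$. The drift factor has real part $-\frac12\big(\kappa+\sum_k\gamma_k|l_{k,j}-l_{k,0}|^2\big)$. The $k$th diffusion factor is $\sqrt{\theta_k}(l_{k,j}-l_{k,0})+o(1)$ as $\rho\to\rho_*$. Since $\theta_k\le\gamma_k$,
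\[
\mathscr L^0_t\|y\|^2\le(-\kappa+o(1))\|y\|^2 .
\]
All uncontrolled vector fields vanish at $\rho_*$, so the dependence of $q_\rho$ on $\rho$ contributes only $o(\|y\|^2)$. As $\mathscr L_t^0p_0=0$, we obtain $\mathscr L_t^0\Upsilon\ge\frac\kappa2\|y\|^2$ on a neighborhood $\mathcal N$ of $\rho_*$, uniformly in $t$.

Start at an integer time and stop on leaving $\mathcal N$. Almost surely the stopping time is infinite for some starting time. The stopped process $\Upsilon$ is a bounded submartingale, so its compensator and its quadratic variation are finite. Its diffusion coefficient is $p_0(h-h_0)+O(\|y\|^2)$. Therefore
\[
\int_0^\infty\big(\|y\|^2+|h-h_0|^2\big)dt<\infty\quad\text{a.s.},
\]
and $\PP\ll\PP^0$ by~\eqref{eq:ac}.

\emph{Step 2: recovering the input.} Put $a(\rho)=\Tr(\ii[H_1,\Pi_R]\rho)$, which is real linear in $y$. Its derivative along the control field $-\ii[H_1,\rho]$ is $b(\rho)=-\Tr([H_1,[H_1,\Pi_R]]\rho)$, and $b(\rho_*)=2\|H_{1,Q}\|^2/n_0>0$. After shrinking $\mathcal N$, the ratio $\zeta=a/b$ satisfies there
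\[
\zeta=O(\|y\|),\qquad d\zeta=(u+O(\|y\|))dt+O(\|y\|)dW.
\]
For $g=v-\zeta$ we get $dg=(-g+O(\|y\|))dt+O(\|y\|)dW$. So the drift of $g^2$ is at most $-g^2+C\|y\|^2$. The same localization gives $g\in L^2$, and hence $v\in L^2$, almost surely.

For $0<\epsilon\le1/2$, the drift of the nonnegative process $e^{2\epsilon t}g^2$ is at most $Ce^{2\epsilon t}\|y\|^2$. Stopping when the integral of this bound reaches a given level shows that the process is almost surely bounded on $\{\int_0^\infty e^{2\epsilon t}\|y\|^2dt<\infty\}$. Under exponential convergence this event occurs for some rational $\epsilon$, so $\PP(\mathcal E)=1$. Both claims now follow from $\PP\ll\PP^0$.
\qed

\subsection{The exact criterion}

\begin{theorem}\label{thm:criterion}
For every $M>0$, the following are equivalent.
\begin{enumerate}[(a)]
\item Some controller stabilizes $\U_M$.
\item \textbf{A-reach} and \textbf{A-sep} hold.
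\item Some controller stabilizes all of $\U$ exponentially.
\end{enumerate}
\end{theorem}
\proof
Theorem~\ref{thm:main} shows that (b) implies (c), and (c) clearly implies (a). Assume (a).

Suppose that a subspace violates \textbf{A-reach}. Since the $L_k$ are normal, its orthogonal complement is invariant under $H_1$, $L_k$ and $L_k^*$. For $K=0$ and $C_r=0$, a state supported on this complement stays there, so $p_0\equiv0$. Hence \textbf{A-reach} holds, and in particular $H_{1,Q}\ne0$.

Suppose next that $h_*\in\mathsf B_0\cap\mathsf B_j$ for some $j\ge1$. Apply Lemma~\ref{lem:die} with constant gains for which $h_0=h_*$. It shows that $v\in L^2$ with positive probability when $Y$ is a Wiener process with drift $h_*$.

Now consider a second path. It has constant gains for which $h_j=h_*$, $K=0$, and the single noise operator $\sqrt\kappa\,\Pi_j^\perp$, where $\Pi_j^\perp=\mathbf I-\Pi_j$ and $\kappa=M/N$. For this path,
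\[
r:=\PP^j(v\in L^2)>0 .
\]
Take $\rho(0)=\mathbf I/N$ and work under $\PP^j$, with $B(t)=Y(t)-h_*t$. By It\^o's formula, $\hat\sigma=\sigma/Z^j$ solves~\eqref{eq:linear} with $Y$ replaced by $B$, with $L_k$ replaced by $L_k'=L_k-l_{k,j}\mathbf I$, and with the Hamiltonian $K'=\frac\ii2\sum_k\gamma_k(\overline{l_{k,j}}L_k'-l_{k,j}L_k'^*)$. Let $\psi$ solve the corresponding equation~\eqref{eq:psi}, with drift operator $G'$. The operators $G'$ and $L_k'$ are diagonal and vanish on $\HH_j$, and
\[
G'+G'^*+\textstyle\sum_k\theta_kL_k'^*L_k'\le-\kappa\Pi_j^\perp .
\]
Thus the drift and diffusion coefficients of $\|\psi\|^2$ are $O(\|\Pi_j^\perp\psi\|^2)$. In the rotating frame $\tilde\psi=e^{\ii vH_1}\psi$, Young's inequality bounds the drift of $\|\Pi_j^\perp\tilde\psi\|^2$ by
\[
-\tfrac\kappa2\|\Pi_j^\perp\tilde\psi\|^2+Cv^2\|\psi\|^2 .
\]
Also $\|\Pi_j^\perp\psi\|^2\le2\|\Pi_j^\perp\tilde\psi\|^2+Cv^2\|\psi\|^2$.

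Start $\psi$ at time $T$, with $\tilde\psi(T)$ a unit vector in $\HH_j$. For $\epsilon\in(0,1)$, let $\tau$ be the first time at which $\int_T^tv^2ds=\epsilon$ or $|\|\psi\|^2-1|=1/2$. The bounds above give $\E^j\int_T^\tau\|\Pi_j^\perp\psi\|^2dt\le C\epsilon$, and then
\[
\E^j\big|\|\psi(t\wedge\tau)\|^2-1\big|\le C\sqrt\epsilon ,
\]
with $C$ independent of $t$, $T$ and $\epsilon$. Choose $\epsilon$ so that stopping for the second reason has probability less than $r/2$. Then choose $T$ with $\PP^j(\int_T^\infty v^2ds<\epsilon)>r/2$. With positive probability $\tau=\infty$, and in that case $\|\psi\|^2\ge1/2$ on $[T,\infty)$ and $\int_T^\infty\|\Pi_j^\perp\psi\|^2dt<\infty$.

By~\eqref{eq:duhamel}, the least eigenvalue $\lambda$ of $\hat\sigma(T)$ is positive, and $\hat\sigma(t)\ge\lambda\psi(t)\psi(t)^*$ for $t\ge T$. Fatou's lemma yields
\[
\liminf_{t\to\infty}\frac1t\int_0^t\E[p_j(s)]ds=\liminf_{t\to\infty}\E^j\Big[\frac1t\int_0^t\Tr(\Pi_j\hat\sigma(s))ds\Big]\ge\frac12\E^j\big[\lambda1_{\{\tau=\infty\}}\big]>0 .
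\]
This contradicts $p_0\to1$, so \textbf{A-sep} holds.
\qed

\subsection{The optimal exponent}

It remains to show that an exponentially vanishing input cannot accelerate the collapse. For a path of period $T$, let $\mathcal A_n^u$ be the linear map $\sigma(0)\mapsto\sigma(nT)/Z^0_{nT}$ on Hermitian operators, and let $\mathcal A_n^0$ be the same map for $u=0$. Write $\chi(X_n)=\limsup_nn^{-1}\log\|X_n\|$.

\begin{lemma}\label{lem:shadow}
Let $\fa\in\U$ be periodic, and let $\varpi$ be either of the maps $X\mapsto X_R$ and $X\mapsto X-\Pi_0X\Pi_0$. Then, $\PP^0$-almost surely on $\mathcal E$:
\begin{enumerate}[(i)]
\item there is a Hermitian $X$ with $\Tr(\mathcal A_n^uX)\to1$;
\item $\chi(\varpi\mathcal A^u_n)\ge\chi(\varpi\mathcal A^0_n)$.
\end{enumerate}
\end{lemma}

We prove this in Appendix~\ref{app:shadow}.

\begin{theorem}\label{thm:optimal}
Suppose that a controller stabilizes $\U_M$ exponentially for some $M>0$. For every periodic $\fa\in\U$ and every positive definite $\rho(0)$,
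\[
\PP\Big(\limsup_{t\to\infty}\frac1t\log(1-p_0(t))\ge-2\Lambda(\fa)\Big)>0 .
\]
Consequently, under \textbf{A-reach} and \textbf{A-sep}, the smallest infidelity exponent that any controller can guarantee almost surely, for all $\fa\in\U_M$ and all initial states, is $-2\Lambda_M$. The filter of Theorem~\ref{thm:main}(i) attains it for all $M$ simultaneously.
\end{theorem}
\proof
Theorem~\ref{thm:criterion} gives $H_{1,Q}\ne0$. Lemma~\ref{lem:die}, applied to the gains of $\fa$, then gives $\PP^0(\mathcal E)>0$. Every Hermitian $X$ satisfies $\pm X\le C\|X\|\rho(0)$. Since $\mathcal A_n^u$ is positive,
\[
|\Tr(\mathcal A_n^uX)|\le C\|X\|D_{nT},\qquad\|(\mathcal A_n^uX)_R\|\le C\|X\|D_{nT}\,(1-p_0(nT)).
\]
By the first inequality and Lemma~\ref{lem:shadow}(i), $0<D_\infty<\infty$ holds $\PP^0$-almost surely on $\mathcal E$. By the second inequality and Lemma~\ref{lem:shadow}(ii), we also have there
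\[
\chi(1-p_0(nT))\ge\chi(\Phi_{nT,0})=-2T\Lambda(\fa).
\]
By~\eqref{eq:ac}, this event has $\PP$-probability at least $\E^0[D_\infty1_{\mathcal E}]>0$. The remaining statements follow from Theorem~\ref{thm:rate}(iii) and~\eqref{eq:exponent}.
\qed

\begin{remark}
For a periodic path the filter is also optimal for $\mathbf d_0$. Let $\varpi X=X-\Pi_0X\Pi_0$ and $\lambda=\chi(\varpi\mathcal A^0_n)/T$. The filter gives $\mathbf d_0$ an exponent at most $\lambda$, because it eventually switches off, $D_\infty>0$ almost surely, and $\PP\ll\PP^0$. For any controller as in Theorem~\ref{thm:optimal}, fix a basis of the Hermitian operators consisting of positive definite states. By Lemma~\ref{lem:shadow} and the proof above, at least one of these initial states has exponent at least $\lambda$ with positive probability.
\end{remark}

\section{Example: A three-level system}\label{sec:example}

Consider the spin-one system of~\cite[Section~5]{LD}, with $L=J_z=\operatorname{diag}(1,0,-1)$ and $H_1=J_y$. Since $J_y$ couples adjacent levels, \textbf{A-reach} holds for each level as target. The three signal ranges are an interval of positive numbers, the point $0$, and an interval of negative numbers. Hence \textbf{A-sep} holds however uncertain the gain is, and every level can be stabilized.

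Let the target be the top level, with $\theta(t)\in[0.4608,0.8448]$ as in~\cite{LD}. Then $S_*=\underline\theta$, and parts (i) and (ii) of Theorem~\ref{thm:rate} give $\Lambda_M=\underline\theta$ for every $M$. Thus
\[
\limsup_{t\to\infty}\frac1t\log\mathbf d_0(\rho(t))\le-0.4608\quad\text{a.s.},
\]
whereas the bound obtained in~\cite{LD} is $-0.0130$. Our bound also covers $K=-a\Pi_RH_1\Pi_R$ with $a>0$. This perturbation violates the noncancellation hypothesis, and it makes the bottom level stationary under the constant input $u=a$.

The middle level is not extremal, so it is excluded in~\cite{LD}. Here $S_*=0$, because an equal mixture of the outer levels has the mean signal of the target. The scalar filter still converges exponentially for every $\fa\in\U$. The optimal worst-case rate lies between $c/(1+M)$ and $C/M$.

Finally, replace $L$ by $\operatorname{diag}(2,1,0)$ and take the top level as target. Then \textbf{A-sep} reads $\bar\theta<4\underline\theta$, and outside this range no controller stabilizes any $\U_M$.

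\section{Conclusions and future work}\label{sec:end}

For QND measurement and deterministic target-preserving perturbations, robust almost-sure stabilization has exactly two obstructions: an unreachable subspace, and a sector whose signal can be confused with that of the target. The size of the perturbations affects the rate but not the criterion. When neither obstruction is present, a scalar filter achieves the optimal worst-case infidelity exponent.

The optimality is asymptotic. The constants $\mu_\delta$ and $\pi_M$ were not optimized and can be very small, so the transient may be long. We do not have a closed formula for $\Lambda_M$ in general. We also leave open whether convergence in probability is possible when \textbf{A-sep} fails, and what the criterion becomes for perturbations that depend on the record.

\appendix
\section{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

The argument is a Lyapunov--Perron construction, in the spirit of Ruelle's perturbation theorem~\cite{Ruelle}.

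\emph{Step 1: the uncontrolled product.} Under $\PP^0$ we have $\mathcal A^0_n=A_{n-1}\cdots A_0$, where the one-period propagators $A_n$ are independent, identically distributed and invertible, with $\E^0\log^+\|A_n^{\pm1}\|<\infty$. Oseledets' theorem~\cite{Ruelle} gives the following almost surely. Every $X\ne0$ has a finite exponent $\lambda(X)=\lim_nn^{-1}\log\|\mathcal A_n^0X\|$. For any basis $(X_i)$ adapted to the flag of subspaces $\{\lambda\le r\}$, the exponents $\lambda_i=\lambda(X_i)$ sum to $\lim_nn^{-1}\log|\det\mathcal A_n^0|$.

Choose such a basis that also contains a basis of $\ker\varpi$. This is possible because any two flags have a common adapted basis. By \textbf{A1} and \textbf{A2}, $\ker\varpi$ is invariant under each $A_n$. Factoring the determinant and applying Hadamard's inequality gives
\[
|\det\mathcal A_n^0|\le C\prod_{X_i\in\ker\varpi}\|\mathcal A_n^0X_i\|\prod_{X_i\notin\ker\varpi}\|\varpi\mathcal A_n^0X_i\| .
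\]
Since $\chi(\varpi\mathcal A_n^0X_i)\le\lambda_i$, comparing exponents forces
\begin{equation}\label{eq:quot}
\chi(\varpi\mathcal A_n^0X_i)=\lambda_i\qquad\text{whenever }X_i\notin\ker\varpi .
\end{equation}
The largest of these numbers is $\chi(\varpi\mathcal A_n^0)$.

Let $\Sigma=\operatorname{diag}(\lambda_i)$, and let $S_n$ have columns $e^{-n\lambda_i}\mathcal A_n^0X_i$. The columns and the determinant of $S_n$ have exponent zero, as limits. By Cramer's rule, $\|S_n^{\pm1}\|\le e^{o(n)}$. Moreover $A_nS_n=S_{n+1}e^\Sigma$.

\emph{Step 2: the size of the perturbation.} Let $\tilde A_n$ be the one-period propagators of the controlled equation in the rotating frame. They are invertible. For rational $\epsilon>0$, define $\tilde A_n^\epsilon$ in the same way, with $v(t)$ truncated to $[-e^{-\epsilon t},e^{-\epsilon t}]$. Gronwall's inequality gives $\E^0\|\tilde A_n^\epsilon-A_n\|^2\le Ce^{-2\epsilon nT}$. By the Borel--Cantelli lemma, $\tilde A_n^\epsilon-A_n$ decays exponentially almost surely.

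On $\mathcal E$ the truncation is eventually inactive for some $\epsilon$, and then $\tilde A_n=\tilde A_n^\epsilon$ for large $n$. So, almost surely on $\mathcal E$, the matrices $E_n=S_{n+1}^{-1}(\tilde A_n-A_n)S_n$ satisfy $\|E_n\|\le Ce^{-\beta n}$ for some random $C,\beta>0$. The rest of the argument is pathwise.

\emph{Step 3: following uncontrolled solutions.} Fix $X\ne0$ and put $\lambda=\lambda(X)$. The sequence $y_n=S_n^{-1}\mathcal A_n^0X=e^{n\Sigma}y_0$ is $O(e^{\lambda n})$. Choose $\lambda'\in(\lambda-\beta,\lambda)$ different from every $\lambda_i$. Let $P_-$ and $P_+$ be the spectral projections of $\Sigma$ below and above $\lambda'$. Consider, for $n\ge n_1$,
\[
z_n=\sum_{i=n_1}^{n-1}e^{(n-1-i)\Sigma}P_-E_i(y_i+z_i)-\sum_{i=n}^\infty e^{(n-1-i)\Sigma}P_+E_i(y_i+z_i).
\]
The kernels in these sums are summable in the norm $\sup_{n\ge n_1}e^{-\lambda'n}\|z_n\|$, and $E_iy_i=O(e^{\lambda'i})$. For large $n_1$ the right side is therefore a contraction. Its fixed point satisfies
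\[
y_{n+1}+z_{n+1}=(e^\Sigma+E_n)(y_n+z_n).
\]
Thus $S_n(y_n+z_n)$ is an orbit of the $\tilde A_n$, and it extends back to $n=0$ by invertibility. Undoing the rotation changes it by the exponentially small relative amount $O(|v(nT)|)$. We have found a Hermitian $X'$ with
\begin{equation}\label{eq:shadow}
\chi(\mathcal A_n^uX'-\mathcal A_n^0X)<\lambda(X).
\end{equation}

For (i), take $X=\Pi_0/\dim\HH_0$. By~\eqref{eq:mono}, $\mathcal A_n^0X$ is a state for every $n$. So $\lambda(X)=0$, and~\eqref{eq:shadow} gives $\Tr(\mathcal A_n^uX')\to1$. For (ii), take the $X_i\notin\ker\varpi$ with the largest exponent. By~\eqref{eq:quot} and~\eqref{eq:shadow}, $\chi(\varpi\mathcal A_n^uX_i')=\lambda_i=\chi(\varpi\mathcal A_n^0)$.
\qed

\begin{thebibliography}{99}

\bibitem{MvH} M. Mirrahimi and R. van Handel, ``Stabilizing feedback controls for quantum systems,'' \emph{SIAM J. Control Optim.}, vol.~46, 2007.

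\bibitem{review} W. Liang, J. Zhang, G. Guo, and D. Dong, ``Measurement-based feedback of open quantum systems: A control-theoretic review and tutorial,'' arXiv:2609.06111, 2026.

\bibitem{CSR} G. Cardona, A. Sarlette, and P. Rouchon, ``Exponential stabilization of quantum systems under continuous non-demolition measurements,'' \emph{Automatica}, vol.~112, 2020.

\bibitem{LA} W. Liang and N. H. Amini, ``Model robustness for feedback stabilization of open quantum systems,'' arXiv:2205.01961, 2022.

\bibitem{LAM} W. Liang, N. H. Amini, and P. Mason, ``Robust feedback stabilization of $N$-level quantum spin systems,'' \emph{SIAM J. Control Optim.}, vol.~59, 2021.

\bibitem{LOT} W. Liang, K. Ohki, and F. Ticozzi, ``Exploring the robustness of stabilizing controls for stochastic quantum evolutions,'' arXiv:2311.04428, 2023.

\bibitem{FT} L. Franceschetti and F. Ticozzi, ``Quantum feedback cooling without state filtering,'' arXiv:2603.06370, 2026.

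\bibitem{LD} W. Liang and D. Dong, ``Stabilization of time-varying perturbed quantum systems via reduced filters,'' arXiv:2511.07949, 2025.

\bibitem{BG} A. Barchielli and M. Gregoratti, \emph{Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case}. Springer, 2009.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed. Cambridge University Press, 2019.

\bibitem{Tilloy} A. Tilloy, ``Exact signal correlators in continuous quantum measurements,'' arXiv:1712.05725, 2017.

\bibitem{BP} T. Benoist and C. Pellegrini, ``Large time behavior and convergence rate for quantum filters under standard non demolition conditions,'' \emph{Commun. Math. Phys.}, vol.~331, 2014.

\bibitem{BPT} T. Benoist, C. Pellegrini, and F. Ticozzi, ``Exponential stability of subspaces for quantum stochastic master equations,'' \emph{Ann. Henri Poincar\'e}, vol.~18, 2017.

\bibitem{Page} E. S. Page, ``Continuous inspection schemes,'' \emph{Biometrika}, vol.~41, 1954.

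\bibitem{Ruelle} D. Ruelle, ``Ergodic theory of differentiable dynamical systems,'' \emph{Publ. Math. IH\'ES}, vol.~50, 1979.

\end{thebibliography}

\end{document}
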